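\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Hf}{\mathcal{H}_{\mathrm{f}}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\Jo}{\mathcal{J}_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{\mathrm{diag}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Semiclassical approximations for operator-valued symbols
without super-adiabatic projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stiepan and Teufel proved that an isolated simple eigenvalue band of an
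operator-valued Weyl symbol is described, up to errors of order $\eps^2$, by a
classical system with corrected Hamilton function and corrected symplectic form.
This system yields both the equilibrium expectations and the time evolution of
slow observables. Their proof rests on the super-adiabatic projection, which is
constructed to all orders in $\eps$. We give a short proof, under the same
assumptions and with the same error bounds, that does without this construction.
It uses one algebraic identity for projections, Duhamel's formula and, for the
dynamics, a single integration by parts. Both results turn out to hold for every
pseudo-differential projection with the correct principal symbol.
\end{abstract}

\tableofcontents

\section{Introduction}

A quantum system with slow and fast degrees of freedom is often modelled by a
Hamiltonian $\hat H=H(x,-\I\eps\nabla_x)$ on $L^2(\R^n,\Hf)$, whose symbol takes
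values in the self-adjoint operators on a second Hilbert space $\Hf$. For small
$\eps$, an isolated simple eigenvalue $e_0(q,p)$ of the symbol, with
eigenprojection $\pi_0(q,p)$, acts as a classical Hamilton function for the slow
variables. At the next order one has to correct this function to
$h=e_0+\eps M$ and the symplectic form to $\omega_\eps=\omega_0+\eps\Omega$,
where $\Omega$ is the Berry curvature of $\pi_0$. Write $\phi^t_\eps$ for the
flow of $(h,\omega_\eps)$ and $\lambda_\eps$ for the Liouville measure of
$\omega_\eps$.

Stiepan and Teufel \cite{ST13} proved the following two statements for scalar
observables $a$. In their work $\Pi=\hat\pi_0+\Or(\eps)$ is the super-adiabatic
projection of the band, which commutes with $\hat H$ up to $\Or(\eps^\infty)$.

\medskip\noindent
{\bf Stationary expectations} (cf.\ Theorem~\ref{thm:exp})
\[
\Tr\big(\Pi\, f(\hat H)\,\hat a\big)
=\frac{1}{(2\pi\eps)^n}\Big(\int f(h)\,a\;\D\lambda_\eps
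+\Or\big(\eps^2\|a\|_{L^1}\big)\Big).
\]
{\bf Egorov theorem} (cf.\ Theorem~\ref{thm:ego})
\[
\Big\|\Pi\Big(\E^{\I\hat Ht/\eps}\,\hat a\,\E^{-\I\hat Ht/\eps}
-\widehat{a\circ\phi^t_\eps}\Big)\Pi\Big\|=\Or(\eps^2).
\]

We prove both statements for {\em any} projection $\Pi=\hat\pi_0+\Or(\eps)$ in
the Weyl calculus. The super-adiabatic projection is one example, but neither its
existence nor its invariance enters the argument.

The reason is the following. A state that starts in the range of such a $\Pi$
does leak out of it, but only by an amount of order $\eps$. An error term whose
blocks with respect to $\Pi$ and $1-\Pi$ have the sizes
\begin{equation}\label{blocks}
\begin{pmatrix}\eps^2&\eps\\ \eps&1\end{pmatrix}
\end{equation}
therefore contributes only $\Or(\eps^2)$ to expectation values. We call such
operators negligible. They form an ideal in the algebra of operators that commute
with $\Pi$ up to $\Or(\eps)$, so they can be carried through Duhamel's formula.
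The first theorem then follows because $\hat H-\hat h$ is negligible. The second
follows because the block diagonal part of $\widehat{a\circ\phi^t_\eps}$ solves
the Heisenberg equation up to a negligible error. The ideal property, the
correction $M$ and the curvature $\Omega$ all come from the one
identity~(\ref{key}).

The classical system goes back to Littlejohn and Flynn \cite{LF91}. The shortest
earlier derivation that we know is the one in \cite{ST13}, which is presented in
condensed and non-rigorous form in \cite{Te12}. Compared with it, we need no
construction of $\Pi$ to all orders, no expansion of triple Moyal products, no
Helffer--Sj\"ostrand formula and no functional calculus for the restricted
operators $\Pi\hat H\Pi$ and $\Pi\hat h\Pi$. The only results we quote are
textbook facts about the Weyl calculus, among them Beals' criterion.
Section~\ref{sec:lit} says which ideas are taken from earlier work.

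In Section~\ref{sec:ad} we fix the setting and discuss the projection.
Section~\ref{sec:cl} introduces the classical system and compares $\hat h$ with
$\hat H$. The two theorems are proved in Section~\ref{sec:sc}.
Section~\ref{sec:geo} contains the linear algebra of $\omega_\eps$, and the
appendix contains two regularity lemmas.

\section{The adiabatic approximation}\label{sec:ad}

\subsection{Setting and assumptions}

Let $\Hf$ be a separable Hilbert space and $\Hi=L^2(\R^n,\Hf)$. The bounded and
the trace class operators on $\Hf$ are denoted by $\Bd$ and $\Jo$, the trace on
$\Hf$ by $\tr$ and the trace on $\Hi$ by $\Tr$. Points of phase space are
$z=(q,p)\in\R^{2n}$. For a Banach space $V$, let $S^k(V)$ be the Fr\'echet space
of smooth $B:\R^{2n}\to V$ for which all $\langle z\rangle^k\partial^\alpha B$
are bounded. Let $S^k(\eps,V)$ be the space of families that are bounded in
$S^k(V)$ for small $\eps>0$. The $\eps$-Weyl quantization of $B$ is written
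$\hat B$ or $\Op(B)$, and the symbol of an operator $X$ is written $\sigma(X)$.
The assumptions are those of \cite{ST13}.

\medskip\noindent
{\bf Assumption 1.} {\em $H(z)=H_0(z)+\eps H_1(z)+\xi\cdot z$, where
$\xi\in\R^{2n}$ and $H_0,H_1\in S^0(\Bd)$ have self-adjoint values.}

\medskip\noindent
{\bf Assumption 2.} {\em There is a continuous function $e_0$ such that $e_0(z)$
is a simple eigenvalue of $H_0(z)$ whose distance from the rest of the spectrum
is at least $g>0$ for all $z$.}

\medskip\noindent
Let $\pi_0(z)$ be the eigenprojection, $\pi_0^\perp=1-\pi_0$ and $K_0=H_0-e_0$.
By Lemma~\ref{lem:reg} in the appendix, $e_0\in S^0(\R)$, $\pi_0\in S^0(\Jo)$,
and the reduced resolvent $R_0=K_0^{-1}\pi_0^\perp$ lies in $S^0(\Bd)$. The
functions of $\hat H$ that we admit are, again as in \cite{ST13}, those in
\[
\mathcal A=\big\{f\in C^\infty(\R)\;\big|\;\exists\beta<0\;\,\forall j\ge0:\;
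\sup\nolimits_x\langle x\rangle^{j-\beta}|f^{(j)}(x)|<\infty\big\}.
\]

\subsection{Facts from Weyl calculus}

We write $B=\Or(\eps^m)$ if $\eps^{-m}B\in S^0(\eps,\Bd)$, and
$B=\Or_1(\eps^m)$ if $\eps^{-m}B\in S^0(\eps,\Jo)$. The same notation is used for
the operators $\hat B$. Bounds that hold only in operator norm are always marked
as such. The Poisson bracket is
$\{A,B\}=\sum_j(\partial_{p_j}A\,\partial_{q_j}B-\partial_{q_j}A\,\partial_{p_j}B)$.
For the following facts see \cite[Ch.~7--9]{DS99}, \cite[Ch.~4 and 8]{Zw12} and,
for operator-valued symbols, \cite[App.~A]{Te03}.

\begin{itemize}
\item[(W1)] If $B=\Or(1)$, then $\hat B$ preserves the Schwartz space, and
$\|\hat B\|$ is bounded by a seminorm of $B$, uniformly in $\eps$.

\item[(W2)] If $A,B=\Or(1)$ and $a\in S^0(\eps,\C)$, then
\[
\hat A\hat B=\Op\big(AB-\tfrac{\I\eps}{2}\{A,B\}\big)+\Or(\eps^2),\qquad
\tfrac{\I}{\eps}[\hat a,\hat B]=\Op(\{a,B\})+\Or(\eps^2).
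\]
The first remainder is $\Or_1(\eps^2)$ if one factor is $\Or_1(1)$. Each seminorm
of a remainder is bounded by a product of seminorms of the factors. If $A$ or $a$
is replaced by $\xi\cdot z$, the formulas hold without remainder.

\item[(W3)] (Beals' criterion \cite{Be77,Co79}.) Let $W_w$, $w\in\R^{2n}$, be the
unitary phase space translations, $W_w^*\hat BW_w=\Op(B(\cdot+w))$. A bounded
operator $X$ has a symbol in $S^0(\Bd)$ if and only if $w\mapsto W_w^*XW_w$ is
smooth in norm. Each seminorm of $\sigma(X)$ is then bounded, uniformly in
$\eps\le1$, by finitely many of the norms $\|\partial_w^\alpha(W_w^*XW_w)\|$, and
conversely.

\item[(W4)] If $B\in S^0(\Jo)$ and $a\in S^k(\C)$ with $k>2n+1$, then
$\hat B\hat a$ is trace class and
$\Tr(\hat B\hat a)=(2\pi\eps)^{-n}\int a\,\tr B\;\D z$.
\end{itemize}

The operator-valued case of (W3) follows from the scalar case
\cite[Sec.~8.1]{Zw12} by taking matrix elements in $\Hf$. Integrals of operators
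over a time variable are understood weakly. They commute with conjugation by
$W_w$, so by (W3) bounds on the seminorms may be integrated. Computations with
unbounded operators are done on the Schwartz space, which is a core for $\hat H$.
By (W2) an operator of order $\Or(1)$ has a bounded commutator with $\hat H$, so
it preserves the domain of $\hat H$.

\subsection{The band subspace}

Fix any self-adjoint symbol $\pi=\pi_0+\Or_1(\eps)$ and put
\begin{equation}\label{Pidef}
\Pi:=\chi_{[1/2,3/2]}(\hat\pi),\qquad \Pi^\perp:=1-\Pi .
\end{equation}
The projection $\Pi^\eps$ of \cite[Prop.~1]{ST13} is by definition of this form.
The choice $\pi=\pi_0$ is allowed as well.

Since $\hat\pi^2-\hat\pi=\Or_1(\eps)$, the spectrum of $\hat\pi$ lies close to
$\{0,1\}$ for small $\eps$. Choose $\theta\in C_c^\infty(\R)$ equal to $1/(1-x)$
near $0$ and to $-1/x$ near $1$. Then
$\Pi=\hat\pi+(\hat\pi^2-\hat\pi)\,\theta(\hat\pi)$, and $\theta(\hat\pi)=\Or(1)$
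by Lemma~\ref{lem:func}. Hence
\begin{equation}\label{Pi}
\Pi=\hat\pi_0+\Or_1(\eps).
\end{equation}
This is all we shall use about the projection $\Pi$. Let $B=\Or(1)$, and let $a$
be the sum of a scalar linear function and a symbol in $S^0(\eps,\C)$. From (W2)
and $\pi_0B\pi_0=\tr(\pi_0B)\pi_0$ we get
\begin{align}
\Pi\hat B\Pi&=\Pi\Op\big(\tr(\pi_0B)\big)\Pi+\Or(\eps),\label{compress}\\
[\hat a,\Pi]&=-\I\eps\Op(\{a,\pi_0\})+\Or(\eps^2).\label{scalar}
\end{align}
Since $[H_0,\pi_0]=0$, we also have $[\hat H,\Pi]=\Or(\eps)$.

\medskip\noindent
{\bf Definition.} An operator $X$ is {\em almost diagonal} if $X=\Or(1)$ and
$[X,\Pi]=\Or(\eps)$. It is {\em negligible} if moreover $\Pi X\Pi=\Or(\eps^2)$.
We add the words {\em in norm} if these bounds are required only in operator
norm.

\medskip\noindent
Negligible thus means that the blocks have the sizes (\ref{blocks}). By (W2),
$\hat B$ is almost diagonal whenever $B=\Or(1)$ commutes with $\pi_0$ up to
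$\Or(\eps)$, in particular for scalar $B$.

\begin{lemma}\label{lem:ideal}
For all operators $X$ and $Y$,
\begin{equation}\label{key}
\Pi XY\Pi=(\Pi X\Pi)(\Pi Y\Pi)-\Pi[X,\Pi][Y,\Pi]\Pi .
\end{equation}
A product of almost diagonal operators is almost diagonal, and it is negligible
if one factor is. The same holds in norm.
\end{lemma}

\begin{proof}
We have $\Pi[X,\Pi]=-\Pi X\Pi^\perp$ and $[Y,\Pi]\Pi=\Pi^\perp Y\Pi$, which gives
(\ref{key}). If $X$ and $Y$ are almost diagonal, so is $XY$ by the Leibniz rule,
and the last term in (\ref{key}) is of order $\eps^2$.
\end{proof}

The only dynamical input is the adiabatic theorem at lowest order. Its proof is
Kato's integration by parts \cite{Ka50}.

\begin{lemma}\label{lem:kato}
The propagator $U(t)=\E^{-\I\hat Ht/\eps}$ is almost diagonal in norm, uniformly
for bounded $t$.
\end{lemma}

\begin{proof}
Write $[\hat H,\Pi]=\eps\hat B$ with $B=\Or(1)$. A commutator with $\Pi$ is
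off-diagonal, so $B=\pi_0^\perp B\pi_0+\pi_0B\pi_0^\perp+\Or(\eps)$. The symbol
$Z=R_0B\pi_0-\pi_0BR_0$ therefore satisfies $[H_0,Z]=[K_0,Z]=B+\Or(\eps)$, and
$[\hat H,\Pi-\eps\hat Z]=\Or(\eps^2)$. Duhamel's formula gives
$\|[U(t),\Pi-\eps\hat Z]\|\le C\eps|t|$, hence
$\|[U(t),\Pi]\|\le C\eps(1+|t|)$.
\end{proof}

\section{The classical Hamiltonian system}\label{sec:cl}

The classical Hamilton function is the real symbol
\begin{align*}
h&=e_0+\xi\cdot z+\eps\tr(\pi_0H_1)+\eps M,\\
M&=\tfrac{\I}{2}\sum_{j=1}^n\tr\big(\partial_{p_j}\pi_0\,H_0\,\partial_{q_j}\pi_0
-\partial_{q_j}\pi_0\,H_0\,\partial_{p_j}\pi_0\big).
\end{align*}
By cyclicity of the trace, $H_0$ may be replaced by $K_0$ in $M$. Differentiating
$K_0\pi_0=0$ gives $K_0\,\partial\pi_0=-(\partial K_0)\pi_0$, and so
\begin{equation}\label{M}
M=-\tfrac{\I}{2}\tr\big(\pi_0\{\pi_0,K_0\}\big).
\end{equation}

\begin{prop}\label{prop:h}
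The operator $\hat H-\hat h$ is negligible.
\end{prop}

\begin{proof}
Its symbol is $K_0+\eps(H_1-\tr(\pi_0H_1)-M)$, so it is almost diagonal. In view
of (\ref{compress}) it remains to show that
$\Pi\hat K_0\Pi=\eps\,\Pi\hat M\Pi+\Or(\eps^2)$. Both $\hat\pi_0$ and $\hat K_0$
are almost diagonal, with $\Pi\hat\pi_0\Pi=\Pi+\Or(\eps)$ and
$\Pi\hat K_0\Pi=\Or(\eps)$. By (\ref{key}) and $\pi_0K_0=0$ we obtain, modulo
$\Or(\eps^2)$,
\[
\Pi\hat K_0\Pi\equiv(\Pi\hat\pi_0\Pi)(\Pi\hat K_0\Pi)
\equiv\Pi\hat\pi_0\hat K_0\Pi
\equiv-\tfrac{\I\eps}{2}\,\Pi\Op(\{\pi_0,K_0\})\Pi .
\]
Now apply (\ref{compress}) and (\ref{M}).
\end{proof}

The symplectic form is given by the matrix
\[
\omega_\eps=J+\eps\Omega,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\Omega_{\alpha\beta}=-\I\tr\big(\pi_0[\partial_\alpha\pi_0,\partial_\beta\pi_0]\big).
\]
Its Liouville measure is $\D\lambda_\eps=\nu_\eps\,\D z$ with
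$\nu_\eps=(\det\omega_\eps)^{1/2}$. The Hamiltonian vector field is
$X_h=-\omega_\eps^{-1}\nabla h$, and $\phi^t_\eps$ is its flow. In
Section~\ref{sec:geo} we check that for $a\in S^0(\eps,\C)$
\begin{align}
\nu_\eps&=1+\I\eps\tr\big(\pi_0\{\pi_0,\pi_0\}\big)+\Or(\eps^2),\label{nu}\\
X_h\cdot\nabla a&=\{h,a\}
-\I\eps\tr\big(\pi_0\big[\{h,\pi_0\},\{a,\pi_0\}\big]\big)+\Or(\eps^2).\label{Xh}
\end{align}

\section{Semiclassical approximations}\label{sec:sc}

Throughout this section Assumptions~1 and~2 hold, $\Pi$ is any projection of the
form (\ref{Pidef}), and $\eps$ is sufficiently small.

\subsection{Expectations in stationary states}

\begin{theo}[Equilibrium distributions]\label{thm:exp}
For every $f\in\mathcal A$ there is a constant $C$ such that, for all
$a\in S^k(\C)$ with $k>2n+1$,
\[
\Big|(2\pi\eps)^n\Tr\big(\Pi f(\hat H)\,\hat a\big)
-\int f(h)\,a\;\D\lambda_\eps\Big|\le C\eps^2\|a\|_{L^1}.
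\]
\end{theo}

\begin{proof}
By Lemma~\ref{lem:func} and (\ref{Pi}), $\Pi f(\hat H)=\Or_1(1)$. By (W4) it is
then enough to prove the pointwise estimate
\begin{equation}\label{pointwise}
\tr\sigma\big(\Pi f(\hat H)\big)=f(h)\,\nu_\eps+\Or(\eps^2).
\end{equation}

{\em Step 1: $X:=f(\hat H)-\Op(f(h))$ is negligible.}
In this step each seminorm bound may grow polynomially in the time variables. The
operator $G(t)=\Op(\E^{\I th})$ is almost diagonal, because its symbol is scalar
and $\nabla h\in S^0(\eps,\R^{2n})$. So is $\E^{\I t\hat H}$, by
Lemma~\ref{lem:func} and
\[
[\E^{\I t\hat H},\Pi]
=\I\int_0^t\E^{\I s\hat H}[\hat H,\Pi]\,\E^{\I(t-s)\hat H}\,\D s .
\]
Since $\{h,\E^{\I sh}\}=0$, (W2) gives $G'(s)=\I\hat hG(s)+\Or(\eps^2)$.
Differentiating $\E^{\I(t-s)\hat H}G(s)$ in $s$ we find
\[
\E^{\I t\hat H}-G(t)
=\I\int_0^t\E^{\I(t-s)\hat H}\big((\hat H-\hat h)G(s)+\Or(\eps^2)\big)\,\D s .
\]
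This is negligible by Proposition~\ref{prop:h} and Lemma~\ref{lem:ideal}. By
Lemma~\ref{lem:func}, $X=\int m(t)\big(\E^{\I t\hat H}-G(t)\big)\D t$ for a
function $m$ all of whose absolute moments are finite. Hence $X$ is negligible.

{\em Step 2: $\tr\sigma(\Pi X)=\Or(\eps^2)$.}
We have $\Pi X=\Pi X\Pi+[\Pi,Y]$ with $Y=\Pi X\Pi^\perp=\Or(\eps)$. The first
term is $\Pi\cdot\Or(\eps^2)=\Or_1(\eps^2)$. The symbol of the second is
$[\sigma(\Pi),\sigma(Y)]+\Or_1(\eps^2)$, and the commutator has trace zero.

{\em Step 3: the density.}
Write $\sigma(\Pi)=\pi_0+\eps\pi_1$ with $\pi_1=\Or_1(1)$. Since $\tr\pi_0=1$ is
constant, $\tr\{\pi_0,f(h)\}=0$, and (W2) gives
\[
\tr\sigma\big(\Pi\Op(f(h))\big)=f(h)\,(1+\eps\tr\pi_1)+\Or(\eps^2).
\]
The equation $\Pi=\Pi^2$ implies
$\pi_1=\pi_0\pi_1+\pi_1\pi_0-\frac{\I}{2}\{\pi_0,\pi_0\}+\Or_1(\eps)$. Multiply by
$1-2\pi_0$ and take the trace. As $\tr\{\pi_0,\pi_0\}=0$, the result is
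$\tr\pi_1=\I\tr(\pi_0\{\pi_0,\pi_0\})+\Or(\eps)$. Together with (\ref{nu}) and
Step~2 this proves (\ref{pointwise}).
\end{proof}

\subsection{Egorov theorem}

The off-diagonal blocks of $\frac{\I}{\eps}[\hat H,\hat a]$ are in general of
order one, which is too large for (\ref{blocks}). We therefore replace $\hat a$
by its block diagonal part
\[
a^\dg:=\Pi\hat a\Pi+\Pi^\perp\hat a\Pi^\perp=\hat a-[[\hat a,\Pi],\Pi].
\]
By (\ref{scalar}), the difference $\hat a-a^\dg$ is $\Or(\eps)$. It is also
off-diagonal, and hence negligible.

\begin{prop}\label{prop:comm}
For $a\in S^0(\eps,\C)$ the operator
$\frac{\I}{\eps}[\hat H,a^\dg]-(X_h\cdot\nabla a)^\dg$ is negligible, uniformly
for $a$ in bounded sets.
\end{prop}

\begin{proof}
Consider the derivation $\delta(X)=\frac{\I}{\eps}[X,a^\dg]$. It annihilates
$\Pi$. Since $a^\dg=\hat a+\Or(\eps)$ with $a$ scalar, (W2) shows that $\delta$
maps $\Or(\eps^m)$ to $\Or(\eps^m)$ and that $\delta(\hat H)=\Or(1)$. Apply
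$\delta$ to the relations $[\hat H,\Pi]=\Or(\eps)$ and
$\Pi\hat H\Pi=\Pi\hat h\Pi+\Or(\eps^2)$, the latter from
Proposition~\ref{prop:h}. The first gives $[\delta(\hat H),\Pi]=\Or(\eps)$, so
$\delta(\hat H)$ is almost diagonal. The second gives, modulo $\Or(\eps^2)$,
\begin{align*}
\Pi\,\delta(\hat H)\,\Pi
&\equiv\tfrac{\I}{\eps}\big[\Pi\hat h\Pi,\Pi\hat a\Pi\big]\\
&=\tfrac{\I}{\eps}\,\Pi\Big([\hat h,\hat a]
+\big[[\hat h,\Pi],[\hat a,\Pi]\big]\Big)\Pi
&&\text{by (\ref{key})}\\
&\equiv\Pi\Op\Big(\{h,a\}-\I\eps\big[\{h,\pi_0\},\{a,\pi_0\}\big]\Big)\Pi
&&\text{by (W2), (\ref{scalar})}\\
&\equiv\Pi\Op(X_h\cdot\nabla a)\,\Pi
&&\text{by (\ref{compress}), (\ref{Xh}).}
\end{align*}
Since $(X_h\cdot\nabla a)^\dg=\Or(1)$ commutes with $\Pi$, the claim follows.
\end{proof}

\begin{theo}[Egorov theorem]\label{thm:ego}
The flow $\phi^t_\eps$ exists for all times. Let $a\in S^0(\eps,\C)$ and
$A(t)=\E^{\I\hat Ht/\eps}\,\hat a\,\E^{-\I\hat Ht/\eps}$. For every $T>0$ there is
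a constant $C$ such that
\[
\Big\|\Pi\Big(A(t)-\widehat{a\circ\phi^t_\eps}\Big)\Pi\Big\|\le C\eps^2
\qquad\text{for }|t|\le T .
\]
\end{theo}

\begin{proof}
As $X_h\in S^0(\eps,\R^{2n})$, the flow is global. By Gronwall's lemma its
derivatives of positive order are bounded uniformly in $\eps$ and $|t|\le T$. So
$a_t=a\circ\phi^t_\eps$ is bounded in $S^0(\eps,\C)$ and smooth in $t$, with
$\partial_ta_t=X_h\cdot\nabla a_t$. Put
$N_t=\frac{\I}{\eps}[\hat H,a_t^\dg]-(X_h\cdot\nabla a_t)^\dg$. Differentiating
$U(s)^*a_{t-s}^\dg U(s)$ in $s$ gives
\[
A(t)-\hat a_t=U(t)^*(\hat a-a^\dg)U(t)
+\int_0^tU(s)^*N_{t-s}U(s)\,\D s+(a_t^\dg-\hat a_t).
\]
The operators $\hat a-a^\dg$, $N_{t-s}$ and $a_t^\dg-\hat a_t$ are negligible,
and $U(s)$ is almost diagonal in norm by Lemma~\ref{lem:kato}. By
Lemma~\ref{lem:ideal}, $A(t)-\hat a_t$ is negligible in norm.
\end{proof}

The proof bounds all four blocks of $A(t)-\hat a_t$, as in (\ref{blocks}). Hence
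the estimate of Theorem~\ref{thm:ego} remains true if $\Pi$ is replaced by any
operator at norm distance of order $\eps$ from it, for instance by $\hat\pi_0$.

\section{The geometry of phase space}\label{sec:geo}

\begin{prop}
For small $\eps$ the form $\omega_\eps$ is symplectic,
$X_h\in S^0(\eps,\R^{2n})$, and (\ref{nu}) and (\ref{Xh}) hold.
\end{prop}

\begin{proof}
The matrix $\Omega$ is real and antisymmetric with entries in $S^0(\R)$. Thus
$\omega_\eps$ is invertible for small $\eps$, and
$-\omega_\eps^{-1}=J+\eps J\Omega J+\Or(\eps^2)$. As a two-form,
$\Omega=-\I\tr(\pi_0\,\D\pi_0\wedge\D\pi_0)$, so
$\D\Omega=-\I\tr(\D\pi_0\wedge\D\pi_0\wedge\D\pi_0)$. This vanishes, because a
product of three operators that are off-diagonal with respect to $\pi_0$ is again
off-diagonal. Next,
\[
\nu_\eps=\det(1-\eps J\Omega)^{1/2}
=1+\eps\sum\nolimits_j\Omega_{q_jp_j}+\Or(\eps^2),
\]
which is (\ref{nu}). Finally,
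\[
X_h\cdot\nabla a=(J\nabla h)\cdot\nabla a
+\eps\,(J\nabla h)\cdot\Omega\,(J\nabla a)+\Or(\eps^2).
\]
Since $(J\nabla b)\cdot\nabla=\{b,\,\cdot\,\}$ for scalar $b$, this is
(\ref{Xh}).
\end{proof}

\section{Discussion of earlier work}\label{sec:lit}

The corrected Hamilton function and symplectic form are due to Littlejohn and
Flynn \cite{LF91}. Emmrich and Weinstein \cite{EW96} obtained $h$ from
eigenprojections alone, with $M$ in the form (\ref{M}). The super-adiabatic
projection was constructed on the level of symbols in \cite{HS90,EW96} and as an
operator by Nenciu and Sordoni \cite{NS04}; see also \cite{Te03}. Panati, Spohn
and Teufel \cite{PST03} used it to prove the corrected Egorov theorem for Bloch
electrons.

The general theorems are those of Stiepan and Teufel \cite{ST13}, and several
steps above are theirs. They derive the curvature term from the double commutator
that appears in Proposition~\ref{prop:comm}, and they observe that the remainder
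$\Pi(\hat H-\hat h)\Pi$ gains a factor $\eps$ when commuted with a scalar
observable. They also read off the Liouville density from the subprincipal symbol
of the projection, as we do in Step~3 of the proof of Theorem~\ref{thm:exp}; the
derivation of that symbol from $\Pi^2=\Pi$ is in \cite{Te12}. De Nittis and Lein
\cite{DL17} extended their method to non-scalar observables in photonic crystals,
and Gaim \cite{Ga21} treats higher orders. Both works start from a corrected,
almost invariant subspace.

Identity (\ref{key}) is familiar from the theory of Toeplitz operators. Block
diagonal parts occur in Kato's adiabatic theorem \cite{Ka50} and in the Egorov
theorem of Bolte and Glaser \cite{BG04}. In physics the anomalous velocity is
commonly derived from first order adiabatic perturbation theory, see
\cite{XCN10}. The new point here is that the errors need only have the sizes
(\ref{blocks}), so that the lowest order adiabatic theorem and an arbitrary
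projection (\ref{Pi}) suffice. For almost invariance of the subspace to all
orders, which is not part of the two theorems, the super-adiabatic construction
is of course still needed.

For Theorem~\ref{thm:exp}, the argument in \cite{ST13} multiplies operator norm
errors by a trace norm bound on $\hat a\Pi$. Such a bound involves derivatives of
$a$ in general. The pointwise estimate (\ref{pointwise}) gives the stated
dependence on $\|a\|_{L^1}$ alone, and this is why we keep track of symbols by
means of Beals' criterion.

\appendix

\section{Technical lemmas}

Both lemmas are standard. We include the proofs for completeness.

\begin{lemma}\label{lem:reg}
We have $\pi_0\in S^0(\Jo)$, $e_0\in S^0(\R)$ and $R_0\in S^0(\Bd)$.
\end{lemma}

\begin{proof}
For $z$ near $z_0$ we have
$\pi_0(z)=\frac{1}{2\pi\I}\oint(\zeta-H_0(z))^{-1}\D\zeta$, where the integral is
over the circle $|\zeta-e_0(z_0)|=g/2$. At $z=z_0$ the resolvent has norm at most
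$2/g$ on this circle. Differentiating under the integral therefore shows
$\pi_0\in S^0(\Bd)$. Difference quotients of $\pi_0$ of order $j$, and hence its
derivatives of order $j$, have rank at most $2^j$. On operators of bounded rank
the trace norm and the operator norm are equivalent, so $\pi_0\in S^0(\Jo)$.
Finally $e_0=\tr(H_0\pi_0)$ and $R_0=(K_0+\pi_0)^{-1}\pi_0^\perp$, where the
inverse has norm at most $\max(1,1/g)$.
\end{proof}

\begin{lemma}\label{lem:func}
Let $B$ be a self-adjoint symbol with $B-\xi\cdot z=\Or(1)$ for some
$\xi\in\R^{2n}$.
\begin{itemize}
\item[(i)] $\E^{\I t\hat B}=\Or(1)$, and each seminorm grows at most polynomially
in $t$.
\item[(ii)] Every $f\in\mathcal A$ has the form $f(x)=\int m(t)\E^{\I tx}\D t$,
with $\int|m(t)|\langle t\rangle^j\D t<\infty$ for all $j$. In particular
$f(\hat B)=\Or(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $B_w=\Op(B(\cdot+w))$, so that $W_w^*\E^{\I t\hat B}W_w=\E^{\I tB_w}$. By
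(W1), $B_w-B_0$ is bounded and smooth in $w$, and its derivatives of positive
order are bounded uniformly in $w$ and $\eps$. Duhamel's formula gives
\[
\partial_{w_j}\E^{\I tB_w}
=\I\int_0^t\E^{\I sB_w}\,(\partial_{w_j}B_w)\,\E^{\I(t-s)B_w}\,\D s .
\]
By induction
$\|\partial_w^\alpha\E^{\I tB_w}\|\le C_\alpha\langle t\rangle^{|\alpha|}$, and
(W3) applies.

(ii) All derivatives of $f$ of positive order are integrable. Hence
$f'(x)=\int u(t)\E^{\I tx}\D t$ with $u$ continuous and rapidly decreasing. Since
$\int f'=0$, we have for $0<\gamma<\min(1,-\beta)$
\[
|u(t)|=\frac1{2\pi}\Big|\int f'(x)(\E^{-\I tx}-1)\,\D x\Big|
\le|t|^\gamma\int|f'(x)|\,|x|^\gamma\,\D x\le C|t|^\gamma .
\]
So $m(t)=u(t)/(\I t)$ has the stated integrability. The functions $f$ and
$\int m(t)\E^{\I tx}\D t$ have the same derivative and both vanish at infinity,
so they agree. The last claim follows from (i).
\end{proof}

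\end{document}
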